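\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Maximal operators in high dimensions]{The norm of the Hardy--Littlewood maximal operator is exponentially close to Doob's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} We prove that for every $1<p<\infty$ and all large $d$ the norms on $L^p(\R^d)$ of the centered Hardy--Littlewood and spherical maximal operators exceed $p/(p-1)$ by at most $e^{-c_pd}$. For spheres the exponential order is sharp. For balls it is sharp up to a logarithm in the exponent, and a faster than exponential decay would determine the exponent of the optimal sphere packing density. We also show that the extremal sequences of both operators consist, up to an exponentially small error, of eigenfunctions.

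\section{Introduction}

The centered Hardy--Littlewood maximal operator and the spherical maximal operator on $\R^d$ are defined by
\[
\cm f(x)=\sup_{R>0}\frac1{|B(x,R)|}\int_{B(x,R)}|f|,\qquad
\cs f(x)=\sup_{R>0}\int_{\mathbb S^{d-1}}|f(x+R\theta)|\,d\sigma(\theta),
\]
where $\sigma$ is normalized surface measure. Clearly $\cm f\le \cs f$. We are interested in their norms $\|\cm\|_p$, $\|\cs\|_p$ on $L^p(\R^d)$, $1<p<\infty$, and in the functions which nearly attain them.

For the dyadic maximal operator $\cm_\ast$ these questions are well understood. Doob's inequality
\begin{equation}\label{doob0}
\|\cm_\ast f\|_p\le p'\|f\|_p,\qquad p'=\frac p{p-1},
\end{equation}
is best possible \cite{Wang}, and Melas \cite{Mel} computed the Bellman function which refines it. Nikolidakis \cite{Nik} characterized the extremal sequences for this Bellman function as the approximate eigenfunctions of the operator. Pointing to the example of the uncentered operator on the line \cite{GM}, he suggested that the same should happen for other operators.

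For $\cm$ and $\cs$, Stein \cite{St82,SS} proved bounds which do not depend on the dimension. Recently it has become clear that the constant in \eqref{doob0} governs these operators too. Ciccone and Wr\'obel \cite{CW} proved that for large $d$
\begin{equation}\label{cw}
\|\cm\|_p\le\|\cs\|_p\le p'+C_pd^{-\delta_p}
\end{equation}
with some $\delta_p>0$. Madrid \cite{Mad} and Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW} showed that $\|\cm\|_p=p'$ for $d=1$. The latter paper also proves that $\|\cm\|_p>p'$ for every $d\ge2$. Thus $\|\cm\|_p-p'$ is positive for $d\ge 2$ and tends to zero, and it remains to understand how large it is.

The proof of \eqref{cw} compares spherical means with the heat semigroup. After scaling, the two multipliers are $e^{-\lambda}(1-\lambda^2/d+O(d^{-2}))$ and $e^{-\lambda}$. So no bound for the difference of the operators can be better than $c/d$, and one might expect the norm to have a correction of polynomial size. Our main result is that it has none.

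\begin{thmA}
Let $1<p<\infty$. There are $c_p>0$ and $d_p$ such that for all $d\ge d_p$
\begin{align*}
\frac{4^{-d}}{5(p-1)}&\le\|\cs\|_p-\frac p{p-1}\le e^{-c_pd},\\
\frac{(4d)^{-d}}{5(p-1)}&\le\|\cm\|_p-\frac p{p-1}\le e^{-c_pd}.
\end{align*}
\end{thmA}

For balls a factor $\log d$ in the exponent separates the two bounds, and we do not remove it. We do show in Section 5 that if $\|\cm\|_p-p'$ decays faster than every exponential for a single $p$, then the optimal density of sphere packings in $\R^d$ is $2^{-d+o(d)}$. Whether the density has this size is a well known open problem.

The upper bounds come from a stronger fact (Theorem \ref{dom}): $\cs f$ is majorized by a conditional expectation of a martingale maximal function, apart from an error of norm $e^{-c_pd}\|f\|_p$. This also gives the eigenfunction property.

\begin{thmB}
Let $1<p<\infty$, $d\ge d_p$, and let $\co$ be $\cm$ or $\cs$. If $f\ge0$, $\|f\|_p=1$ and $\|\co f\|_p\ge p'-\varepsilon$ with $\varepsilon\ge0$, then
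\[
\|\co f-p'f\|_p\le C_p\big(\varepsilon+e^{-c_pd}\big)^{1/\max(p,2)}.
\]
\end{thmB}

In particular this holds with $\varepsilon=0$ for all late terms of a nonnegative normalized extremal sequence for $\co$. Conversely, $\|\co f\|_p\ge\|\co\|_p-e^{-c_pd}-\|\co f-p'f\|_p$ by Theorem A. So extremal sequences and approximate eigenfunctions are the same thing, to exponential accuracy.

The main tool may be of independent interest. Put $L=-\Delta$.

\begin{thmC}
For every $\delta\in(0,1]$ there are $c(\delta)>0$ and $d(\delta)$ such that, if $d\ge d(\delta)$ and $\delta d\le k\le d$, then
\[
\big\langle e^{-L-L^2/(2k)}g,\psi\big\rangle\ge-e^{-c(\delta)d}\,\|g\|_2\|\psi\|_2
\]
for all nonnegative $g,\psi\in L^2(\R^d)$.
\end{thmC}

The kernel of this operator changes sign. For small $\delta$ its multiplier resembles that of a spherical mean in a dimension much smaller than $d$. The theorem says that nonnegative functions can hardly detect the difference.

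Here is how Theorem C is used. Let $P_t=e^{-tL}$ and $T_t=e^{-tL-L^2/(2k)}$. If $V$ is the supremum of $P_\tau f$ over a suitable range of $\tau$, then $T_tf=T_uP_{t-u}f\le T_uV$, up to a small error. A Gaussian average in $u$ turns $T_u$ into $P_{1/4}$, while a positive average in $t$ turns $T_t$ into a spherical mean. Finally $P_{1/4}V$ is controlled by Doob's inequality.

We prove Theorem C in Section 3. We pass to Gauss space and cut the pair $(g,\psi)$ into pieces whose one-dimensional marginals are nearly Gaussian. Each piece contributes a contour integral, which is positive if the contour passes close to its saddle point. Otherwise we move the contour and cut again, and for most of the new pieces the distance to the saddle point is halved. Sections 4 and 5 contain the proofs of Theorems A and B.

We should mention that Theorem C is related to the forbidden intersection theorem of Frankl and R\"odl \cite{FR} and to the correlation inequality of Chakrabarti and Regev \cite{CR}. The cutting procedure is inspired by the density-restoring partitions of \cite{GPW} and by the global functions of \cite{KLLM}. The use of widely separated scales for lower bounds is due to \cite{Mad,CHMNW}. We quantify the strict inequality of \cite{CHMNW} in this way.

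\section{Preliminaries}

The letters $C,c$ denote positive absolute constants, and $C_p,c_p$ depend only on $p$. Let $\cd$ be the class of nonnegative Lipschitz functions with compact support. By sublinearity and density it suffices to prove our $L^p$ estimates on $\cd$. We use the following result from \cite{St82,SS} (see also \cite[Theorem 1.1]{CW}).

\begin{thm}\label{stein}
For every $q>1$ we have $\limsup_{d\to\infty}\|\cs\|_q<\infty$.
\end{thm}

We first recall Rota's construction \cite{Rota}, \cite[Chapter IV]{St70}. Let $X_t$ be Brownian motion with generator $\Delta$, where $X_0$ is distributed according to Lebesgue measure. This gives a $\sigma$-finite measure on paths. For $f\in\cd$, the process $P_tf(X_t)=\E(f(X_0)\mid X_u,\ u\ge t)$ is a reversed martingale. Put
\[
f^\ast=\sup_{t>0}P_tf(X_t),\qquad \cy f(x)=\E(f^\ast\mid X_0=x).
\]
The operator $\cy$ is monotone. Doob's argument gives
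\begin{equation}\label{doob}
\int (f^\ast)^p\le p'\int f(X_0)(f^\ast)^{p-1},\qquad \|\cy f\|_p\le\|f^\ast\|_p\le p'\|f\|_p.
\end{equation}
For $u\ge s$ we have $\E(f^\ast\mid X_0,X_s)\ge P_{2u-s}f(X_s)$. Therefore
\begin{equation}\label{two}
\cy f\ge P_s\Big(\sup_{\tau\ge s}P_\tau f\Big)\qquad(s>0).
\end{equation}

Next let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $U_\zeta$ multiply the Hermite polynomials of degree $j$ by $\zeta^j$. For real $g,\psi\in L^2(\gamma)$ the function
\[
H_{g,\psi}(\zeta)=\int\psi\,U_\zeta g\,d\gamma
\]
is analytic in the unit disc. For real $\zeta$ it equals $\E g(Z)\psi(Z')$, where $Z,Z'$ are standard Gaussian vectors with cross-covariance $\zeta I$. With respect to $\gamma$, the operator $U_\zeta$ has the Mehler kernel
\[
M_\zeta(z,z')=(1-\zeta^2)^{-n/2}\exp\frac{2\zeta z\cdot z'-\zeta^2(|z|^2+|z'|^2)}{2(1-\zeta^2)}.
\]
The Cauchy--Schwarz inequality and Nelson's hypercontractive inequality \cite{Nel} give, with norms taken with respect to $\gamma$,
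\begin{equation}\label{hyp}
|H_{g,\psi}(\zeta)|\le H_{g,g}(|\zeta|)^{1/2}H_{\psi,\psi}(|\zeta|)^{1/2}\le\|g\|_{1+|\zeta|}\|\psi\|_{1+|\zeta|}.
\end{equation}

We also need a form of the two constants theorem.

\begin{lem}\label{twoc}
There are a probability measure $\omega$ on $[3/4,1]$ and a constant $C_1$ with the following property. Let $t\ne0$ be real, and let $h$ be analytic on $|\zeta|\le2|t|$, positive for real $\zeta$, with $h(0)=1$ and $|h|\le B$. Then $\int h(tu)\,d\omega(u)\ge B^{-C_1}$.
\end{lem}

\begin{proof}
Let $a\omega$ be the restriction to $[3/4,1]$ of the harmonic measure at $0$ of $\{|\zeta|<2\}\setminus[3/4,1]$, where $a\in(0,1)$ is its mass. By subharmonicity, $0\le a\int\log h(tu)\,d\omega(u)+(1-a)\log B$. Apply Jensen's inequality.
\end{proof}

Finally, let $S_tf$ be the mean of $f$ over spheres of radius $\sqrt{2dt}$, and put $b=d/2$. Then $S_t=\mu(tL)$, where $\mu(\lambda)=\sum_j\frac{\Gamma(b)(-b\lambda)^j}{\Gamma(b+j)j!}$. Hankel's formula for $1/\Gamma$, on the line $\Re z=b$, yields
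\begin{equation}\label{mu}
\mu(\lambda)=a_b\int_\R e^{iby}(1+iy)^{-b}e^{-\lambda/(1+iy)}\,dy,\qquad a_b=\frac{\Gamma(b)e^bb^{1-b}}{2\pi}\le C\sqrt b.
\end{equation}
Since $|e^{-\lambda/(1+iy)}|\le\min(1,(1+y^2)^2\lambda^{-2})$ for $\lambda>0$, we get $|\mu|+|\mu'|\le C\min(1,\lambda^{-2})$ when $d\ge12$. Hence
\begin{equation}\label{beta}
|\mu(\lambda)-e^{-\lambda/2}|+|\lambda\mu'(\lambda)|\le C\beta(\lambda),\qquad\beta(\lambda)=\min(\lambda,1/\lambda).
\end{equation}

\section{Almost positivity}

In this section $\delta d\le k\le d$. We let $\vartheta\in(0,1/100)$ be an absolute constant, to be chosen in the proof of Theorem \ref{main}, and we put
\[
\eta=\vartheta\delta/6,\qquad r=\eta/16.
\]
The dimension $d$ is large in terms of $\delta$.

For $g:\R^n\to[0,1]$ write $m_g=\int g\,d\gamma$. If $e$ is a unit vector, $g_{e,u}$ denotes the slice $z\mapsto g(ue+z)$ on $e^\perp$, and $g_e(u)$ is its Gaussian mean. We call $g$ \emph{regular} if $m_g>0$ and, for every $e$,
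\[
g_e(u)\le16\,e^{2\eta u^2}m_g\quad\text{for almost every }u.
\]

\begin{Def}
A state $s=(n,g,\psi,\chi)$ consists of an integer $0\le n\le d$, measurable functions $g,\psi:\R^n\to[0,1]$ with $m=m_gm_\psi>0$, and an analytic function $\chi$ on the unit disc, real on $(-1,1)$, with $\|\chi\|=\sup(1-|\zeta|)|\chi(\zeta)|<\infty$. We put
\begin{gather*}
N_s(\zeta)=e^{\chi(\zeta)-\chi(0)}\frac{H_{g,\psi}(\zeta)}m,\qquad K_s=\frac12\log\frac1m+\eta\|\chi\|,\\
x_s=\chi'(0),\qquad h_s(\zeta)=e^{-x_s\zeta}N_s(\zeta).
\end{gather*}
The state is regular if $g$ and $\psi$ are regular. It is tame if in addition $K_s\le r^2k$.
\end{Def}

Note that $N_s$ and $h_s$ are positive on $(-1,1)$ and equal $1$ at the origin. The factor $e^\chi$ will record the coordinates on which we have already conditioned, and $K_s$ measures the total cost of the state.

\begin{lem}\label{size}
Let $s$ be a state and $|\zeta|\le r$.
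\begin{enumerate}
\item[i)] We have $|x_s|\le4K_s/\eta$ and $|N_s(\zeta)|\le e^{K_s/2}$.
\item[ii)] If $s$ is tame, then $|h_s(\zeta)|\le32\,e^{\vartheta k|\zeta|^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Cauchy's estimates on the circle of radius $1/2$ give $|x_s|\le4\|\chi\|$ and
\begin{equation}\label{chi}
|\chi(\zeta)-\chi(0)|\le8\|\chi\||\zeta|,\qquad|\chi(\zeta)-\chi(0)-x_s\zeta|\le16\|\chi\||\zeta|^2.
\end{equation}
By \eqref{hyp}, $|H_{g,\psi}(\zeta)|\le m^{1/(1+r)}\le m^{3/4}$. This proves i).

For ii), let $\rho=|\zeta|$ and $\Omega=\{z:||z|^2-n|\le\eta d\}$. Split $g=g_1+g_2$ with $g_1=g\one_\Omega$. The Chernoff bound gives $\gamma(\Omega^c)\le2e^{-\eta^2d/8}$, while $m_g\ge e^{-2K_s}\ge e^{-\eta^2d/16}$. So by \eqref{hyp}
\[
H_{g_2,g_2}(\rho)\le\gamma(\Omega^c)\le2m_g^2.
\]
By regularity, for every $\theta\in\R^n$,
\[
\int g(z)e^{\theta\cdot z}d\gamma(z)\le17\,m_g\exp\frac{|\theta|^2}{2(1-4\eta)}.
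\]
In the Mehler integral for $H_{g_1,g_1}(\rho)$ we use $|z|^2+|z'|^2\ge2(n-\eta d)$. We then integrate in $z$ by the last inequality, with $\theta=\rho z'/(1-\rho^2)$ and $|z'|^2\le n+\eta d$. Since $(1-4\eta)^{-1}(1-\rho^2)^{-1}\le1+5\eta$, we obtain
\begin{align*}
H_{g_1,g_1}(\rho)&\le17m_g^2\exp\Big(\frac{\rho^2}{1-\rho^2}\Big[\frac n2-(n-\eta d)+\frac{(1+5\eta)(n+\eta d)}2\Big]\Big)\\
&\le17m_g^2e^{5\eta d\rho^2}.
\end{align*}
The map $g\mapsto H_{g,g}(\rho)^{1/2}$ is a seminorm, so $H_{g,g}(\rho)\le32m_g^2e^{5\eta d\rho^2}$. The same holds for $\psi$. Now use \eqref{hyp} and \eqref{chi}, noting that $16\|\chi\|\le\eta k$ and $6\eta d\le\vartheta k$.
\end{proof}

The next lemma says, in dual form, that every state is an average of regular states with no increase in the average of $e^K$.

\begin{lem}\label{red}
Let $\ell$ be a real-linear functional on analytic functions in the unit disc, continuous for locally uniform convergence, and let $\varepsilon\ge0$. If $\ell(N_s)\ge-\varepsilon e^{K_s}$ for all regular states, then the same holds for all states.
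\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ every state is regular. Fix $n\ge1$ and $\chi$, put $\varepsilon'=\varepsilon e^{\eta\|\chi\|}$, and set
\[
\Psi(g,\psi)=\ell\big(e^{\chi-\chi(0)}H_{g,\psi}\big)+\varepsilon'\sqrt{m_gm_\psi}.
\]
We have to show that $\Psi\ge0$.

Given a unit vector $e$, let
\[
I=\{u:g_e(u)>8e^{2\eta u^2}m_g\},\qquad q=\frac1{m_g}\int_Ig_e\,d\gamma.
\]
Let $g'$ be obtained from $g$ by setting it equal to zero where $z\cdot e\in I$. We claim that $\Psi(g,\psi)\ge\Psi(g',\psi)$. Indeed, with the one-dimensional Mehler kernel,
\[
H_{g-g',\psi}(\zeta)=\int_I\int_\R M_\zeta(u,u')H_{g_{e,u},\psi_{e,u'}}(\zeta)\,d\gamma(u')\,d\gamma(u),
\]
and the integral converges absolutely, locally uniformly in $\zeta$. The function $\zeta\mapsto\log M_\zeta(u,u')$ vanishes at $0$ and has norm at most $1+u^2+u'^2$. We add it to $\chi$ and apply the induction hypothesis to the slices:
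\[
\ell\big(e^{\chi-\chi(0)}H_{g-g',\psi}\big)\ge-\varepsilon'e^\eta\int_I\sqrt{g_e}\,e^{\eta u^2}d\gamma\int_\R\sqrt{\psi_e}\,e^{\eta u'^2}d\gamma.
\]
By the definition of $I$, the first integral is at most $q\sqrt{m_g/8}$. By the Cauchy--Schwarz inequality, the second is at most $(1-4\eta)^{-1/4}\sqrt{m_\psi}$. So the right side is at least $-\frac12q\varepsilon'\sqrt{m_gm_\psi}$. Since $\sqrt{m_g}-\sqrt{m_{g'}}\ge\frac12q\sqrt{m_g}$, the claim follows.

Now repeat this operation, each time choosing $e$ so that the removed mass is at least half of its supremum over all directions. We get a decreasing sequence $g^i\downarrow g^\infty$ with $\Psi(g,\psi)\ge\Psi(g^\infty,\psi)$, and the suprema tend to zero. The function $g^\infty$ is either null or regular. Otherwise $g^\infty_e(u)>16e^{2\eta u^2}m_{g^\infty}>0$ for some $e$ on a set $I_0$ of positive measure. As soon as $m_{g^i}\le2m_{g^\infty}$, the operation in direction $e$ would then remove at least the fixed mass $\int_{I_0}g_e^\infty\,d\gamma$, a contradiction.

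Treating $\psi$ in the same way, we get $\Psi(g,\psi)\ge\Psi(g^\infty,\psi^\infty)\ge0$.
\end{proof}

For $F$ analytic in the unit disc and real on $(-1,1)$, $\kappa>0$ and $x\in\R$, define the real number
\[
J(F;\kappa,x)=\sqrt{\frac\kappa{2\pi}}\int_{-r}^rF(iy)e^{-\kappa y^2/2-ixy}\,dy.
\]
By Lemma \ref{size}, for $\kappa\ge k/2$,
\begin{equation}\label{crude}
|J(N_s;\kappa,x)|\le e^{K_s/2}\ \text{ for every }s,\qquad|J(N_s;\kappa,x)|\le64\ \text{ for tame }s.
\end{equation}
We come to the main step.

\begin{thm}\label{main}
Let $s$ be a regular state, $x\in\R$ and $D=|x-x_s|$. Suppose that
\begin{equation}\label{budget}
K_s+D\le r^2k/8,\qquad k/2+4D\le\kappa\le k.
\end{equation}
Then $J(N_s;\kappa,x)\ge\frac12\exp(-2D^2/k)$.
\end{thm}

\begin{proof}
Put $Q=D^2/k$ and $E=e^{Q/100}$. We choose a large absolute constant $Q_0$, and then $\vartheta$ small in terms of $Q_0$. In particular we require that
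\begin{equation}\label{choice}
\big(32e^{1024\vartheta Q}\big)^{C_1+1}\le E\qquad\text{for }Q\ge Q_0.
\end{equation}
We prove the theorem for $Q\le4^jQ_0$ by induction on $j$, for all states at once. Write $h=h_s$, so that
\begin{equation}\label{contour}
J(N_s;\kappa,x)=\sqrt{\frac\kappa{2\pi}}\,\frac1i\int_{-ir}^{ir}h(\zeta)e^{\kappa\zeta^2/2-(x-x_s)\zeta}\,d\zeta.
\end{equation}

\smallskip
\emph{Step 1: the case $Q\le Q_0$.} Lemma \ref{size} and the Schwarz lemma on the disc of radius $(\vartheta k)^{-1/2}$ give
\[
|h(\zeta)-1|\le C\sqrt{\vartheta k}\,|\zeta|\,e^{\vartheta k|\zeta|^2}\qquad(|\zeta|\le r).
\]
Hence
\[
J(N_s;\kappa,x)\ge e^{-D^2/(2\kappa)}-C\sqrt\vartheta-2e^{-kr^2/4}\ge e^{-Q}-\tfrac12e^{-Q_0},
\]
if $\vartheta$ is small and $d$ is large. This is enough.

From now on $Q>Q_0$, and the theorem is assumed to be known when $D$ is replaced by any number not exceeding $D/2$. We have $32D/k\le4r^2\le r$. So Lemmas \ref{twoc} and \ref{size}, with \eqref{choice}, show that every tame state $s'$ satisfies
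\begin{equation}\label{tame}
|h_{s'}(\zeta)|\le E\ \ \Big(|\zeta|\le\frac{32D}k\Big),\qquad\int h_{s'}(tu)\,d\omega(u)\ge\frac1E\ \ \Big(|t|\le\frac{16D}k\Big).
\end{equation}

\smallskip
\emph{Step 2: moving the contour.} By \eqref{tame} there is $u_0\in[3/4,1]$ such that $\xi=u_0(x-x_s)/\kappa$ satisfies $h(\xi)\ge1/E$. Note that $|\xi|\le2D/k\le r^2/4$. Put
\[
\sigma=1-|\xi|,\quad\tilde\kappa=\sigma^2\kappa,\quad\tilde x=\sigma(x-\kappa\xi),\quad\tilde N(\zeta)=\frac{N_s(\xi+\sigma\zeta)}{N_s(\xi)}.
\]
In \eqref{contour} we replace the path by the segment from $\xi-i\sigma r$ to $\xi+i\sigma r$, together with the two segments joining its ends to $\pm ir$. All of them lie in $|\zeta|\le r$. On the joining segments $|\Re\zeta|\le2D/k$ and $|\Im\zeta|\ge0.99r$. Since $Q\le r^4k/64$, the integrand there is at most $32e^{-kr^2/5}$. Their contribution is therefore at most $e^{-kr^2/6}\le e^{-10Q}$ in modulus. Thus
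\begin{equation}\label{moved}
J(N_s;\kappa,x)\ge h(\xi)e^{\kappa\xi^2/2-(x-x_s)\xi}J(\tilde N;\tilde\kappa,\tilde x)-e^{-10Q}.
\end{equation}
The factor in front of $J(\tilde N;\tilde\kappa,\tilde x)$ is at least $e^{-Q}/E$. As $Q_0$ is large, it remains to prove that
\begin{equation}\label{goal}
J(\tilde N;\tilde\kappa,\tilde x)\ge\tfrac14e^{-Q/2}.
\end{equation}

\smallskip
\emph{Step 3: $\tilde N$ is an average of states.} For a standard Gaussian vector $Y\in\R^n$ put
\[
g^Y(z)=g\big(\sqrt{|\xi|}\,Y+\sqrt\sigma\,z\big),\qquad\psi^Y(z)=\psi\big(\operatorname{sgn}(\xi)\sqrt{|\xi|}\,Y+\sqrt\sigma\,z\big).
\]
Comparing covariances for real $\zeta$, and continuing analytically, we get
\[
H_{g,\psi}(\xi+\sigma\zeta)=\E H_{g^Y,\psi^Y}(\zeta).
\]
Let $\tilde\chi(\zeta)=\chi(\xi+\sigma\zeta)$. Then $\|\tilde\chi\|\le\|\chi\|/\sigma$, because $1-|\xi+\sigma\zeta|\ge\sigma(1-|\zeta|)$. Let $s_Y=(n,g^Y,\psi^Y,\tilde\chi)$, $m_Y=m_{g^Y}m_{\psi^Y}$ and $\tilde m=\E m_Y=H_{g,\psi}(\xi)$. We have
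\begin{equation}\label{avg}
\tilde N=\E\Big(\frac{m_Y}{\tilde m}N_{s_Y}\Big).
\end{equation}
By \eqref{chi}, $\tilde m\ge m\,h(\xi)e^{-16\|\chi\|\xi^2}\ge mE^{-2}$. Hence, with $\tilde K=K_s/\sigma+Q/100$,
\begin{equation}\label{avgK}
\E\Big(\frac{m_Y}{\tilde m}e^{K_{s_Y}}\Big)=e^{\eta\|\tilde\chi\|}\,\frac{\E\sqrt{m_Y}}{\tilde m}\le\frac{e^{\eta\|\chi\|/\sigma}}{\sqrt{\tilde m}}\le e^{\tilde K}.
\end{equation}
Moreover $K_s/\sigma-K_s\le2|\xi|K_s\le r^2D/2$ and $Q\le r^2D/8$, so
\begin{equation}\label{Kt}
\tilde K+2Q\le K_s+D/2.
\end{equation}

\smallskip
\emph{Step 4: an inequality for all states.} Let $t=16D/k$ and
\[
\Lambda(F)=\sum_\pm\int F(\pm tu)\,e^{\mp\sigma x_stu}\,d\omega(u).
\]
We claim that every state $s'$ satisfies
\begin{equation}\label{point}
J(N_{s'};\tilde\kappa,\tilde x)\ge\tfrac12e^{-Q/2}-96\,e^{-2Q}\Big(\Lambda(N_{s'})+e^{K_{s'}-\tilde K}\Big).
\end{equation}
Since $N_{s'}(0)=1$, this inequality has the form considered in Lemma \ref{red}. So we may assume that $s'$ is regular. Note that $\Lambda(N_{s'})\ge0$ and that $\tilde\kappa\ge\kappa-2D\ge k/2+2D$. We distinguish three cases.

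(i) $K_{s'}>\tilde K+2Q$. If $s'$ is tame, the right side of \eqref{point} is less than $-64$. If it is not, then $\tilde K+2Q\le r^2k/8\le K_{s'}/2$, and the right side is less than $-e^{K_{s'}/2}$. In both cases \eqref{point} follows from \eqref{crude}.

(ii) $K_{s'}\le\tilde K+2Q$ and $|x_{s'}-\sigma x_s|>D/4$. Then $s'$ is tame. We keep in $\Lambda$ the term whose sign is that of $x_{s'}-\sigma x_s$. By \eqref{tame},
\[
\Lambda(N_{s'})\ge\exp\Big(\frac D4\cdot\frac{3t}4\Big)\int h_{s'}(\pm tu)\,d\omega(u)\ge\frac{e^{3Q}}E\ge e^{2Q}.
\]
Again \eqref{point} follows from \eqref{crude}.

(iii) $K_{s'}\le\tilde K+2Q$ and $|x_{s'}-\sigma x_s|\le D/4$. Then
\[
|\tilde x-x_{s'}|\le\sigma|x-x_s-\kappa\xi|+D/4\le D/2.
\]
By \eqref{Kt} and the bound for $\tilde\kappa$, the conditions \eqref{budget} hold for $s',\tilde\kappa,\tilde x$. The induction hypothesis gives $J(N_{s'};\tilde\kappa,\tilde x)\ge\frac12e^{-Q/2}$. The claim is proved.

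\smallskip
\emph{Step 5: conclusion.} We average \eqref{point} over the states $s_Y$, using \eqref{avg} and \eqref{avgK}:
\[
J(\tilde N;\tilde\kappa,\tilde x)\ge\tfrac12e^{-Q/2}-96\,e^{-2Q}\big(\Lambda(\tilde N)+1\big).
\]
Now $\tilde N(\zeta)e^{-\sigma x_s\zeta}=h(\xi+\sigma\zeta)/h(\xi)$, so $\Lambda(\tilde N)\le2E^2$ by \eqref{tame}. For large $Q_0$ this gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $K_1=\eta r^2k/40$ and $J(F)=J(F;k,0)$. Let $s$ be regular. If $K_s\le K_1$, then Lemma \ref{size} i) shows that \eqref{budget} holds with $x=0$ and $\kappa=k$, so $J(N_s)\ge0$. If $K_s>K_1$, then $J(N_s)\ge-e^{-K_1/2}e^{K_s}$ by \eqref{crude}. By Lemma \ref{red} the last inequality holds for all states. Taking $\chi=0$, we get
\[
J(H_{g,\psi})\ge-e^{-K_1/2}\qquad\text{for all }g,\psi:\R^d\to[0,1].
\]

Next let $g,\psi\ge0$ have norm $1$ in $L^2(\gamma)$, and truncate both at the height $e^{K_1/8}$. The parts cut off have norm at most $e^{-K_1/24}$ in $L^{3/2}(\gamma)$. By \eqref{hyp},
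\[
J(H_{g,\psi})\ge-e^{-K_1/4}-2e^{-K_1/24}\ge-3e^{-K_1/24}.
\]

Finally let $g,\psi\ge0$ belong to $L^2(\R^d)$. For real $\zeta$, the vector $Z-Z'$ has covariance $2(1-\zeta)I$. Hence, for such $\zeta$ and then for all $|\zeta|<1$,
\[
\langle e^{-(1-\zeta)L}g,\psi\rangle=\int_{\R^d}H_{g(v+\cdot),\psi(v+\cdot)}(\zeta)\,dv.
\]
Here $\int\|g(v+\cdot)\|_{L^2(\gamma)}\|\psi(v+\cdot)\|_{L^2(\gamma)}\,dv\le\|g\|_2\|\psi\|_2$. We apply $J$ to both sides. Since
\[
\sqrt{\frac k{2\pi}}\int_\R e^{-(1-iy)\lambda}e^{-ky^2/2}\,dy=e^{-\lambda-\lambda^2/(2k)},
\]
and the range $|y|>r$ contributes at most $2e^{-kr^2/2}$ for $\lambda\ge0$, we conclude that
\[
\langle e^{-L-L^2/(2k)}g,\psi\rangle\ge-\big(3e^{-K_1/24}+2e^{-kr^2/2}\big)\|g\|_2\|\psi\|_2.\qedhere
\]
\end{proof}

\section{Comparison with the martingale maximal function}

From now on $k=\delta d$, where $\delta$ is the absolute constant of the next lemma, and $d$ is large. We write
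\[
T_t=e^{-tL-L^2/(2k)},\qquad G(u)=\sqrt{k/(2\pi)}\,e^{-ku^2/2}.
\]
For every complex $\tau$ we have
\begin{equation}\label{gauss}
\int_\R e^{-t\lambda-\lambda^2/(2k)}G(t-\tau)\,dt=e^{-\tau\lambda}.
\end{equation}
We also note that
\begin{equation}\label{sup}
\sup_{\lambda\ge0}e^{-t\lambda-\lambda^2/(2k)}=\exp\big(k\min(t,0)^2/2\big).
\end{equation}

\begin{lem}\label{mix}
There is $\delta\in(0,1/8]$ such that, for large $d$, some probability density $w$ on $[3/4,5/4]$ satisfies
\[
\Big\|S_1-\int w(t)T_t\,dt\Big\|_{L^2\to L^2}\le e^{-cd}.
\]
\end{lem}

\begin{proof}
In \eqref{mu} the range $|y|>1/10$ contributes at most $e^{-cd}$, uniformly in $\lambda\ge0$. In the remaining range we insert \eqref{gauss} with $\tau=1/(1+iy)$. This gives
\[
\mu(\lambda)=\int_\R w(t)e^{-t\lambda-\lambda^2/(2k)}dt+O(e^{-cd}),
\]
where
\[
w(t)=a_b\sqrt{\frac k{2\pi}}\,\frac1i\int_{1-i/10}^{1+i/10}e^{b\Phi(z)}dz,\qquad\Phi(z)=z-1-\log z-\delta\Big(t-\frac1z\Big)^2.
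\]
The function $w$ is real. In the range considered, $\Re\tau\in[0.99,1]$, $|\Im\tau|\le|y|$ and $(1+y^2)^{-b/2}e^{ky^2/2}\le e^{-by^2/4}$. Therefore
\[
|w(t)|\le C\sqrt k\,\exp\big(-k\operatorname{dist}(t,[0.99,1])^2/2\big).
\]
By \eqref{sup}, the values $|t-1|>1/4$ contribute $O(e^{-cd})$.

Let $|t-1|\le1/4$. As $\delta\to0$, $\Phi$ tends to $z-1-\log z$, uniformly in $t$ and in $|z-1|\le1/2$. So for a small fixed $\delta$ the following hold. The function $\Phi$ has a real critical point $z_t$ with $|z_t-1|\le1/40$. We have $\Re\Phi''\ge1/2$ on $|z-1|\le1/8$. On the segments joining $1\pm i/10$ to $z_t\pm i/10$ we have $\Re\Phi\le\Phi(z_t)-1/400$. Moving the contour to $\Re z=z_t$ and using Laplace's method, we find that
\[
\frac1i\int e^{b\Phi(z)}dz=e^{b\Phi(z_t)}\sqrt{\frac{2\pi}{b\Phi''(z_t)}}\,(1+o(1)),
\]
uniformly in $t$ as $d\to\infty$. Thus $w>0$ on $[3/4,5/4]$. Taking $\lambda=0$ shows that its integral there is $1+O(e^{-cd})$, and we normalize it.
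\end{proof}

For real $f\in L^2(\R^d)$ and $t>0$ put
\[
D_tf=S_tf-P_{t/4}\Big(\sup_{t/4\le\tau\le5t/4}P_\tau f\Big).
\]

\begin{lem}\label{single}
There is $\varepsilon=e^{-cd}$ such that, for large $d$, all $t>0$ and all real $f\in L^2$,
\[
\|(D_tf)_+\|_2\le C\big\|\min(\varepsilon,\beta(tL))f\big\|_2.
\]
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Let $V=\sup_{1/4\le\tau\le5/4}P_\tau f$. Integrating $\partial_\tau P_\tau f$ shows that $\|V\|_2\le C\|f\|_2$. For $v\in[3/4,5/4]$ and $u\in[1/8,3/8]$ we write
\begin{equation}\label{trick}
T_vf=T_uV-T_u\big(V-P_{v-u}f\big),
\end{equation}
where $V-P_{v-u}f\ge0$. A dilation conjugates $T_u$ to $e^{-L-L^2/(2ku^2)}$, and $\delta d/64\le ku^2\le d$. So by Theorem C the negative part of $T_u(V-P_{v-u}f)$ has norm at most $Ce^{-cd}\|f\|_2$.

We average \eqref{trick} in $v$ with the density $w$, and in $u$ with the probability density on $[1/8,3/8]$ proportional to $G(u-1/4)$. By Lemma \ref{mix} the left side becomes $S_1f$. By \eqref{gauss} and \eqref{sup} the term $T_uV$ becomes $P_{1/4}V$. In both cases the error has norm $O(e^{-cd}\|f\|_2)$. Hence
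\begin{equation}\label{flat}
\|(D_1f)_+\|_2\le\varepsilon\|f\|_2,\qquad\varepsilon=e^{-cd}.
\end{equation}

Now observe that $D_1f=(S_1-P_{1/2})f-P_{1/4}\sup_\tau(P_\tau-P_{1/4})f$. So if $f=f_1+f_2$, then
\[
|D_1f-D_1f_1|\le|(S_1-P_{1/2})f_2|+P_{1/4}\int_{1/4}^{5/4}|LP_\tau f_2|\,d\tau.
\]
By \eqref{beta} the right side has norm at most $C\|\beta(L)f_2\|_2$. Take for $f_1$ the spectral projection of $f$ onto $\{\beta(\lambda)>\varepsilon\}$, and apply \eqref{flat} to $f_1$.
\end{proof}

\begin{thm}\label{dom}
Let $1<p<\infty$ and $d\ge d_p$. Then for all $f\in\cd$
\[
\|(\cs f-\cy f)_+\|_p\le e^{-c_pd}\|f\|_p.
\]
\end{thm}

\begin{proof}
Write $\ce f=(\cs f-\cy f)_+$. We begin with $p=2$. Let $\varepsilon$ be as in Lemma \ref{single}, and $t_j=e^{j\varepsilon}$ for $j\in\mathbb Z$. By \eqref{two} and the Cauchy--Schwarz inequality in $t$,
\[
\ce f\le\sup_j(D_{t_j}f)_++\Big(\varepsilon\int_0^\infty|t\partial_tS_tf|^2\frac{dt}t\Big)^{1/2}.
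\]
By \eqref{beta} the second term has norm at most $C\varepsilon^{1/2}\|f\|_2$. For the first we use Lemma \ref{single} and
\[
\sum_j\min(\varepsilon,\beta(t_j\lambda))^2\le\varepsilon^{3/2}\sum_j\beta(t_j\lambda)^{1/2}\le C\varepsilon^{1/2}.
\]
Thus $\|\ce f\|_2\le\varepsilon_1\|f\|_2$ with $\varepsilon_1=C\varepsilon^{1/4}$.

The operator $\ce$ is not sublinear, but Marcinkiewicz's argument still applies. Since $\cy$ is monotone, $\ce(f_0+f_1)\le\ce f_0+\cs f_1$ for all $f_0,f_1\in\cd$.

Let $p>2$. Splitting $f$ at the height $\lambda/2$, we get
\[
|\{\ce f>\lambda\}|\le\big|\{\ce((f-\lambda/2)_+)>\lambda/2\}\big|\le4\varepsilon_1^2\lambda^{-2}\int(f-\lambda/2)_+^2.
\]
Integration in $\lambda$ gives $\|\ce f\|_p^p\le C_p\varepsilon_1^2\|f\|_p^p$.

Let $p<2$ and $q=(1+p)/2$. We split $f$ at the height $\lambda/\varepsilon_1$ and use Theorem \ref{stein}:
\[
|\{\ce f>\lambda\}|\le4\varepsilon_1^2\lambda^{-2}\int\min(f,\lambda/\varepsilon_1)^2+C_p\lambda^{-q}\int(f-\lambda/\varepsilon_1)_+^q.
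\]
This gives $\|\ce f\|_p^p\le C_p(\varepsilon_1^p+\varepsilon_1^{p-q})\|f\|_p^p$, and the proof is complete.
\end{proof}

Together with \eqref{doob}, Theorem \ref{dom} proves the upper bounds in Theorem A.

\section{Lower bounds and extremal sequences}

In the next lemma, ``averages'' are taken over balls if $\co=\cm$ and over spheres if $\co=\cs$.

\begin{lem}\label{holes}
Let $d\ge2$, and let $F\subset\R^d$ be a union of disjoint open balls of one radius, periodic under a lattice $\Gamma$ and of density $\theta>0$. Suppose that, for some $R>0$, the average of $\one_F$ with radius $R$ is at most $\theta/4$ at every point of $F$. If $\theta$ is small in terms of $p$, then
\[
\|\co\|_p\ge p'+\frac\theta{5(p-1)}.
\]
\end{lem}

\begin{proof}
Define $A,a,y$ by
\[
(1-\theta)A^p=1,\qquad(1-\theta)A+\theta a=1,\qquad y=A-(A-a)\theta/4.
\]
As $\theta\to0$ we have
\[
A=1+\frac\theta p+O(\theta^2),\quad p'a=1+\frac\theta{2p}+O(\theta^2),\quad y=1+\frac{3\theta}{4p}+O(\theta^2).
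\]
So $y/a=p'+\theta/(4(p-1))+O(\theta^2)$, and it is enough to show that $\|\co\|_p\ge y/a$.

Write $[\,\cdot\,]$ for the mean over $\R^d/\Gamma$. Let $f\ge0$ be bounded and $\Gamma$-periodic with $[f]=1$, and let $f^\sharp$ be the maximum of its averages over a finite set of radii. For a large integer $l$ put
\[
f_l(x)=a\one_F(x)+A\one_{F^c}(x)f(lx).
\]
Define $f_l^\sharp$ using the radius $R$ and the old radii divided by $l$. As $l\to\infty$, $f_l$ converges weakly to $a\one_F+A\one_{F^c}$. Hence
\[
[f_l]\to1,\qquad[f_l^p]\to\theta a^p+[f^p].
\]
The average with radius $R$ is a compact operator on $L^2(\R^d/\Gamma)$. So this average of $f_l$ converges in measure to a function which is at least $y$ on $F$. On a compact subset of the complement of $\overline F$ we have $f_l^\sharp(x)\ge Af^\sharp(lx)$ for large $l$. Therefore
\[
\liminf_l\,[(f_l^\sharp)^p]\ge\theta y^p+[(f^\sharp)^p].
\]

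Start from $f=1$ and repeat this step $n$ times, dividing by the mean after each step. We obtain periodic functions for which $[(f^\sharp)^p]/[f^p]$ is at least
\[
\frac{1+n\theta y^p}{1+n\theta a^p}
\]
minus an arbitrarily small amount. Only finitely many radii are involved. So we may cut the function off to a large ball and approximate it in $L^p$ by elements of $\cd$. Letting $n\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Only the lower bounds remain. Take a periodic packing of unit balls with density $\varrho=2^{-d}N$, where $N\ge8$. For large $d$ this is possible by Rogers' theorem \cite{Rog}, which gives lattice packings with $N\ge cd$. Let $F$ be the union of the open balls of radius $\rho\le1/2$ with the same centers. Its density is $\theta=\varrho\rho^d\le2^{-d}$.

For $\cs$ we take $\rho=1/2$ and $R=1$. A unit sphere centered in $F$ does not meet $F$, and $\theta\ge4^{-d}$.

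For $\cm$ we take $\rho=1-(4/N)^{1/d}$ and $R=2-2\rho$. A ball of radius $R$ centered in $F$ meets only one of the balls forming $F$. So the average of $\one_F$ over it is at most
\[
\frac{\rho^d}{R^d}=\frac\theta{N(1-\rho)^d}=\frac\theta4.
\]
Lemma \ref{holes} gives
\begin{equation}\label{pack}
\|\cm\|_p-p'\ge\frac{\varrho\,\big(1-(4/N)^{1/d}\big)^d}{5(p-1)}.
\end{equation}
Since $1-2^{-1/d}\ge1/(2d)$, the numerator is at least $(4d)^{-d}$.
\end{proof}

The optimal packing density is approached by periodic packings. If it exceeds $2^{-(1-\alpha)d}$ for some $\alpha>0$ and infinitely many $d$, then in those dimensions the right side of \eqref{pack} is at least $e^{-C(\alpha,p)d}$. This proves the statement made after Theorem A.

\begin{proof}[Proof of Theorem B]
We may assume that $f\in\cd$ and that $\varepsilon_2=\varepsilon+e^{-c_pd}\le1$. Put $\phi=\min(\co f,\cy f)$. By Theorem \ref{dom}, $\|\co f-\phi\|_p\le e^{-c_pd}$. So by \eqref{doob}
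\[
p'-\varepsilon_2\le\|\phi\|_p\le\|\cy f\|_p\le\|f^\ast\|_p\le p'.
\]
As $0\le\phi\le\cy f$, it follows that
\[
\|\cy f-\phi\|_p^p\le\|\cy f\|_p^p-\|\phi\|_p^p\le C_p\varepsilon_2.
\]

Let $u=f^\ast/\|f^\ast\|_p$. The first inequality in \eqref{doob} gives $\int f(X_0)u^{p-1}\ge1-\varepsilon_2$, and hence $\|u+f(X_0)\|_p\ge2-\varepsilon_2$. The space $L^p$ is uniformly convex of power type $\max(p,2)$, and $u$, $f(X_0)$ are unit vectors. Therefore
\[
\|f^\ast-p'f(X_0)\|_p\le p'\|u-f(X_0)\|_p+\varepsilon_2\le C_p\varepsilon_2^{1/\max(p,2)}.
\]
Conditioning on $X_0$ gives the same bound for $\|\cy f-p'f\|_p$. Adding the estimates for $\co f-\phi$, $\phi-\cy f$ and $\cy f-p'f$, we obtain the theorem.
\end{proof}

\end{document}
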